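# A short proof of the Shinoda–Tsukamoto theorem on mean dimensions of $\mathbb Z^2$-subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinoda and Tsukamoto expressed the mean Hausdorff dimension, metric mean dimension and rate distortion dimension of a $\mathbb Z^2$-subshift under the horizontal shift in terms of entropy. The hard step is the lower bound for mean Hausdorff dimension, which they proved by a multiscale Vitali covering argument in the plane. We replace that argument by one Kraft-type inequality for words, proved by summing a geometric series. This gives a short and elementary proof of the whole theorem.

## 1. Introduction

Let $A$ be a finite set and let $\sigma_1,\sigma_2$ be the horizontal and vertical shifts on $A^{\mathbb Z^2}$. Fix $\alpha>1$ and put
$$d(x,y)=\alpha^{-\min\{|u|_\infty\,:\,x_u\ne y_u\}}.$$
A *subshift* is a nonempty closed set $\mathcal X\subset A^{\mathbb Z^2}$ with $\sigma_1\mathcal X=\sigma_2\mathcal X=\mathcal X$.

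**Theorem** (Shinoda–Tsukamoto [ST, Theorem 1.1]). *For every subshift $\mathcal X$,*
$$\mathrm{mdim}_{\mathrm H}(\mathcal X,\sigma_1,d)=\mathrm{mdim}_{\mathrm M}(\mathcal X,\sigma_1,d)=\frac{2h_{\mathrm{top}}(\mathcal X,\sigma_1,\sigma_2)}{\log\alpha}.$$
*For every Borel probability measure $\mu$ on $\mathcal X$ invariant under $\sigma_1$ and $\sigma_2$,*
$$\mathrm{rdim}(\mathcal X,\sigma_1,d,\mu)=\frac{2h_\mu(\mathcal X,\sigma_1,\sigma_2)}{\log\alpha}.$$

### Earlier proofs

The model is Furstenberg's formula for the Hausdorff dimension of a one-sided subshift [F, Proposition III.1]. Its proof is short. If every point begins with a word from a finite set $W$, then every point is a concatenation of words from $W$, and concatenations are counted by a geometric series.

Tsukamoto [T, §3.3] adapted this argument to mean Hausdorff dimension. For commuting continuous maps $S,T$ of a compact metric space, with $T$ being $L$-Lipschitz and $L>1$, he proved
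$$\underline{\mathrm{mdim}}_{\mathrm H}(S)\ge h_{\mathrm{top}}(S,T)/\log L.$$
With $S=\sigma_1$, $T=\sigma_2$ and $L=\alpha$, this gives only half of the required value. To get the factor $2$ one must use the symbols on both sides of the origin. Words *centred* at the origin cannot simply be laid end to end.

The proofs of the full theorem known to me overcome this by tiling almost all of a large box.

* Shinoda and Tsukamoto take many covers at widely separated scales. They apply a Vitali lemma for rectangles at each scale, control the boundaries of the uncovered regions, and count the possible tilings with binomial estimates. This takes five lemmas.
* Wang, Chen and Zhou [WCZ] extend the theorem to certain products of groups of polynomial growth. They follow the same scheme, using Lindenstrauss's covering lemma.

Simpson [Si] had used a similar multiscale construction for the ordinary Hausdorff dimension of $\mathbb Z^k$-subshifts. The recent formula of Liu, Pessil, Shi and Śpiewak [LPSS] concerns a different class of systems, full shifts over compact alphabets, and uses a multiscale Frostman lemma.

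### What is new

The new part is the proof of the lower bound for mean Hausdorff dimension, in Sections 3 and 4. The idea is that **it is enough to tile half of a word**. We count the gaps using the language of the subshift itself, so they cost barely more than the entropy per letter. The saving on the tiled half then already gives a contradiction.

The proof uses one cover and one vertical strip. It needs no hierarchy of scales, planar covering lemma or binomial estimate. It also uses no ergodic theorem, variational principle or Frostman lemma.

Sections 5 and 6 prove the easier inequalities. They follow the ideas of [ST] in shortened form. No result from the papers above is used.

The ingredients of Section 3 have classical sources. The geometric series is Furstenberg's, and splitting a minimal interval cover into odd and even members is a standard device. The principle that compressing a positive fraction of a sequence too well contradicts its entropy is familiar from the coding arguments of Ornstein and Weiss; see [Sh].

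## 2. Definitions

The theorem does not depend on the base of the logarithm. **From now on all logarithms and entropies are in base $\alpha$.** Write $h$ and $h_\mu$ for the two entropies in the theorem, so that the claimed dimensions are $2h$ and $2h_\mu$. All intervals are intervals of integers.

**Entropy.** Let $p(m,n)$ be the number of patterns of $\mathcal X$ on a rectangle of width $m$ and height $n$, with $p(m,0)=1$. Let $H_\mu(m,n)$ be the Shannon entropy of the pattern on this rectangle under $\mu$. Then
$$h=\lim_{m,n\to\infty}\frac{\log p(m,n)}{mn}=\inf_{m,n\ge1}\frac{\log p(m,n)}{mn},\qquad
h_\mu=\lim_{m,n\to\infty}\frac{H_\mu(m,n)}{mn}=\inf_{m,n\ge1}\frac{H_\mu(m,n)}{mn}.\tag{1}$$
The limits are the usual definitions. They exist and equal the infima because both $F=\log p$ and $F=H_\mu$ satisfy $F(m,n)\le\lceil m/a\rceil\lceil n/b\rceil F(a,b)$.

**The metrics $d_N$.** Put $d_N(x,y)=\max_{0\le j<N}d(\sigma_1^jx,\sigma_1^jy)$. For integers $r\ge0$, the definition of $d$ gives:

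* **(A)** If $x,y$ agree on $[-r,N+r)\times[-r,r)$, then $d_N(x,y)\le\alpha^{-r}$.
* **(B)** If $x,y$ differ somewhere on $[0,N)\times[-r,r]$, then $d_N(x,y)\ge\alpha^{-r}$.

**Metric mean dimension.** Let $\#(d_N,\varepsilon)$ be the least number of open sets of $d_N$-diameter $<\varepsilon$ that cover $\mathcal X$. Put $S(\varepsilon)=\lim_N\frac1N\log\#(d_N,\varepsilon)$. The upper and lower limits of $S(\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$ are $\overline{\mathrm{mdim}}_{\mathrm M}$ and $\underline{\mathrm{mdim}}_{\mathrm M}$.

**Mean Hausdorff dimension.** Let $\dim_{\mathrm H}(d_N,\varepsilon)$ be the supremum of those $s\ge0$ for which
$$\sum_i(\operatorname{diam}E_i)^s\ge1$$
holds for every finite or countable cover of $\mathcal X$ by nonempty sets $E_i$ of diameter $<\varepsilon$. Diameters are taken in $d_N$, and $0^0=1$. Then
$$\underline{\mathrm{mdim}}_{\mathrm H}=\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\dim_{\mathrm H}(d_N,\varepsilon)}N,$$
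and $\overline{\mathrm{mdim}}_{\mathrm H}$ is defined in the same way with $\limsup$.

**Rate distortion dimension.** Let $R(\varepsilon)$ be the infimum of $I(X;Y)/N$ over all $N\ge1$ and all random variables $X\in\mathcal X$ and $Y=(Y_0,\dots,Y_{N-1})\in\mathcal X^N$ such that $X$ has law $\mu$ and
$$\frac1N\sum_{j=0}^{N-1}\mathbb E\,d(\sigma_1^jX,Y_j)<\varepsilon.\tag{2}$$
Here $I(X;Y)$ is the supremum of $H(U)-H(U|V)$ over finite-valued measurable functions $U$ of $X$ and $V$ of $Y$. The upper and lower limits of $R(\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$ are $\overline{\mathrm{rdim}}$ and $\underline{\mathrm{rdim}}$.

In each case the bar is dropped when the upper and lower values agree. Their agreement is part of the theorem.

## 3. A Kraft-type inequality for centred words

**Lemma.** *Let $B$ be a finite set, let $\mathcal Y\subset B^{\mathbb Z}$ be nonempty and shift-invariant, and let $\mathcal L$ be the set of finite words occurring in $\mathcal Y$, including the empty word. Let $\lambda\geq 1$, and suppose that $\mathcal L$ has at least $\lambda^n$ words of each length $n$. Let $W$ be a finite set of words such that every $y\in\mathcal Y$ has $y|_{(-r,r)}\in W$ for some $r\ge1$. Then for every $\beta\ge1$ the sums*
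$$P=\sum_{w\in W}(\beta/\lambda)^{|w|},\qquad G=\sum_{g\in\mathcal L}(\beta\lambda)^{-|g|}$$
*satisfy $PG\ge1$.*

*Proof.* Let $\ell$ be the greatest length of a word in $W$. Take $v\in\mathcal L$ of length $n$, say $v=y|_{[1,n]}$ with $y\in\mathcal Y$. By shift invariance, the intervals $J\subset[1,n]$ with $y|_J\in W$ cover the possibly empty interval $(\ell,n-\ell]$.

Take a minimal subcover. No member contains another, so we can list it as $J_1,J_2,\dots$ with both endpoints increasing. The intervals $J_i$ and $J_{i+2}$ are disjoint, since otherwise $J_{i+1}$ would be redundant. So the odd-numbered intervals form a disjoint family, and so do the even-numbered ones. One of these two families has total length at least $n/2-\ell$. Hence
$$v=g_0w_1g_1\cdots w_kg_k,\qquad k\ge0,\quad w_i\in W,\quad g_i\in\mathcal L,\quad\sum|w_i|\ge n/2-\ell.\tag{3}$$

Give every tuple $(g_0,w_1,g_1,\dots,w_k,g_k)$ with $w_i\in W$ and $g_i\in\mathcal L$ the weight
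$$\prod_i(\beta/\lambda)^{|w_i|}\prod_i(\beta\lambda)^{-|g_i|}.$$
The total weight of all tuples is $\sum_{k\ge0}P^kG^{k+1}$, which is finite if $PG<1$.

On the other hand, the tuple in (3) has weight
$$\lambda^{-n}\beta^{\sum|w_i|-\sum|g_i|}\ge\lambda^{-n}\beta^{-2\ell}.$$
Different words $v$ give different tuples. So the words of each length $n$ contribute at least $\beta^{-2\ell}$, and the total weight is infinite. Therefore $PG\ge1$. ∎

*Remark.* For initial words in place of centred words, Furstenberg's argument gives $\sum_{w\in W}\lambda^{-|w|}\ge1$. For centred words this is false, so the factor $G$ cannot be omitted. For example, the binary shift forbidding $11$ admits $\lambda=(1+\sqrt5)/2$ and $W=\{0,010\}$, and $\lambda^{-1}+\lambda^{-3}<1$.

## 4. The lower bound $\underline{\mathrm{mdim}}_{\mathrm H}\ge2h$

We may assume $h>0$. Fix $0<\delta<h/3$. By (1), choose an integer $K\geq 1$ such that $\alpha^{\delta K}\ge2$ and $\log p(m,n)\le(h+\delta)mn$ for all $m,n\ge K$. Put
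$$C=(h+\delta)K+\delta,\qquad r_0=\frac{C+h}{2\delta}.$$
We will show that
$$\dim_{\mathrm H}(d_N,\varepsilon)\ge2(h-3\delta)N\qquad\text{for all }N\ge K\text{ and }0<\varepsilon\le\alpha^{-r_0}.\tag{4}$$
Since $r_0$ does not depend on $N$ and $\delta$ is arbitrary, this gives $\underline{\mathrm{mdim}}_{\mathrm H}\ge2h$.

**The strip.** Fix such $N$ and $\varepsilon$, and put $q=\alpha^N$, so that $q^\delta\ge2$. Restrict the points of $\mathcal X$ to the strip $[0,N)\times\mathbb Z$ and read each row as one letter. This gives a shift-invariant set $\mathcal Y\subset(A^N)^{\mathbb Z}$ with $p(N,n)$ words of length $n$. By (1) and the choice of $K$,
$$q^{hn}\le p(N,n)\le p(N,n+K)\le q^{(h+\delta)(n+K)}\qquad(n\ge0).$$
We may therefore take $\lambda=q^h$ and $\beta=q^{2\delta}$ in the Lemma, and then
$$G=\sum_{n\ge0}p(N,n)\,q^{-(h+2\delta)n}\le q^{(h+\delta)K}\sum_{n\ge0}q^{-\delta n}\le2q^{(h+\delta)K}\le q^C.$$

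**The cover.** Put $s=2(h-3\delta)N$ and suppose (4) fails. Then $\mathcal X$ has a cover by nonempty sets $E_1,E_2,\dots$ of $d_N$-diameter $<\varepsilon$ with $\sum_i(\operatorname{diam}E_i)^s<1$. Choose integers $r_i>r_0$ such that
$$\operatorname{diam}E_i\le\alpha^{-r_i},\qquad\sum_i\alpha^{-sr_i}<1.$$
This is possible because every nonzero diameter is an integer power of $\alpha$, while for a singleton we may take $r_i$ as large as we wish.

By (B), all points of $E_i$ have the same pattern on $[0,N)\times(-r_i,r_i)$. This pattern is a word $w_i$ of length $2r_i-1$. The cylinders defined by these patterns form an open cover of $\mathcal X$. By compactness, finitely many of the $w_i$ form a set $W$ as in the Lemma. Hence
$$q^{-C}\le\frac1G\le P\le\sum_iq^{-(h-2\delta)(2r_i-1)}\le\sum_iq^{\,h-2\delta r_i}\,\alpha^{-sr_i}<q^{\,h-2\delta r_0}=q^{-C}.$$
This contradiction proves (4). ∎

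## 5. The upper bounds

Let $0<\varepsilon<1$ and $r=\lfloor\log(1/\varepsilon)\rfloor+1$. Partition $\mathcal X$ according to the pattern on $[-r,N+r)\times[-r,r)$. The cells are open, and by (A) they have $d_N$-diameter at most $\alpha^{-r}<\varepsilon$.

Choose one point in each cell. Given $X$ with law $\mu$, let $X'$ be the chosen point in the cell of $X$, and put $Y_j=\sigma_1^jX'$. Then (2) holds and $I(X;Y)\le H(X')$. Thus for every $N$,
$$\log\#(d_N,\varepsilon)\le\log p(N+2r,2r),\qquad N\,R(\varepsilon)\le H_\mu(N+2r,2r).$$
Divide by $N\log(1/\varepsilon)$, and let $N\to\infty$ and then $\varepsilon\to0$. Since $r/\log(1/\varepsilon)\to1$, (1) gives
$$\overline{\mathrm{mdim}}_{\mathrm M}\le2h,\qquad\overline{\mathrm{rdim}}\le2h_\mu.\tag{5}$$

A cover by $\#(d_N,\varepsilon)$ sets of diameter $<\varepsilon$ has $\sum(\operatorname{diam}E_i)^s\le\#(d_N,\varepsilon)\,\varepsilon^s$. Hence
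$$\dim_{\mathrm H}(d_N,\varepsilon)\le\frac{\log\#(d_N,\varepsilon)}{\log(1/\varepsilon)}.$$
Together with Section 4 and (5), this gives
$$2h\le\underline{\mathrm{mdim}}_{\mathrm H}\le\overline{\mathrm{mdim}}_{\mathrm H}\le\underline{\mathrm{mdim}}_{\mathrm M}\le\overline{\mathrm{mdim}}_{\mathrm M}\le2h.$$
This proves the first assertion of the theorem.

## 6. The lower bound $\underline{\mathrm{rdim}}\ge2h_\mu$

We use Fano's inequality [CT, Chapter 2] in its simplest form. If $U,V$ take values in a finite set $D$ and $Z$ is the indicator of $U\ne V$, then
$$H(U|V)\le H(Z)+H(U|V,Z)\le\log2+\mathbb P(U\ne V)\log|D|.\tag{6}$$

Fix $0<\theta<1$. Let $0<\varepsilon<1$, put $r=\lfloor\theta\log(1/\varepsilon)\rfloor$, and take any $N,X,Y$ as in (2). Let $U_j$ and $V_j$ be the restrictions of $\sigma_1^jX$ and $Y_j$ to the column $\{0\}\times[-r,r]$. If $U_j\neq V_j$, then $d(\sigma_1^jX,Y_j)\ge\alpha^{-r}$. So Markov's inequality and (2) give
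$$\sum_{j=0}^{N-1}\mathbb P(U_j\ne V_j)\le\alpha^rN\varepsilon\le N\varepsilon^{1-\theta}.$$

Put $U=(U_j)_j$ and $V=(V_j)_j$. Then $U$ is the pattern of $X$ on $[0,N)\times[-r,r]$, so $H(U)\ge N(2r+1)h_\mu$ by (1). Applying (6) to each column,
$$I(X;Y)\ge H(U)-H(U|V)\ge H(U)-\sum_jH(U_j|V_j)\ge N\Big[(2r+1)\big(h_\mu-\varepsilon^{1-\theta}\log|A|\big)-\log2\Big].$$
The expression in square brackets is therefore a lower bound for $R(\varepsilon)$. Dividing by $\log(1/\varepsilon)$ and letting $\varepsilon\to0$ gives $\underline{\mathrm{rdim}}\ge2\theta h_\mu$.

Now let $\theta\to1$. With (5) we obtain $\mathrm{rdim}=2h_\mu$, which completes the proof of the theorem. ∎

## References

[CT] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[F] H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, *Math. Systems Theory* 1 (1967), 1–49.

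[LPSS] C. Liu, G. Pessil, R. Shi and A. Śpiewak, Mean Hausdorff dimension of full shifts, arXiv:2612.04016.

[Sh] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*, American Mathematical Society, 1996.

[Si] S. G. Simpson, Symbolic dynamics: entropy = dimension = complexity, *Theory Comput. Syst.* 56 (2015), 527–543.

[ST] M. Shinoda and M. Tsukamoto, Symbolic dynamics in mean dimension theory, arXiv:1910.00844.

[T] M. Tsukamoto, Mean Hausdorff dimension of some infinite dimensional fractals, arXiv:2209.00512.

[WCZ] Y. Wang, E. Chen and X. Zhou, Mean dimension theory in symbolic dynamics for finitely generated amenable groups, arXiv:2103.14817.
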